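\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}

\title{Not the ground state: Baryon spectroscopy separates two large $N$ limits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
QCD can be continued to $N$ colors with quarks in either the fundamental or
the two-index antisymmetric representation, and the observed baryon mass
relations fit both continuations. The quark-operator analysis of the second
one takes the lightest baryons to consist of $N(N-1)/2$ quarks that are fully
antisymmetric in color. We prove that this assumption fails in two settings
where it can be checked. For the Coulomb Hamiltonian of heavy-quark QCD, the
color-antisymmetric multiplet is the ground state only at $N=3$. At large $N$,
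each octet and decuplet channel contains exponentially many states lying below
it by at least a constant times $N^2$, the order of its entire binding energy.
For the color-magnetic interaction of light quarks, we bound the corresponding
gap from both sides, with constants that differ by a factor of two. In the
same settings, the color-antisymmetric states have exactly the spectrum of
fundamental-quark baryons with $N(N-1)/2$ colors. One set of mass relations
thus describes the ground states in one limit and highly excited states in the
other.
\end{abstract}

\maketitle

\section{Introduction}

The $1/N$ expansion~\cite{tHooft,Witten} replaces the three colors of QCD by a
large number $N$, and so requires a choice of color representation for the
quarks. The standard choice is the fundamental (F). The two-index
antisymmetric (AS) representation gives the same theory at $N=3$ and a
different one at large $N$~\cite{CR,ASV}. Either limit is useful for
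spectroscopy to the extent that its low-lying hadrons resemble the physical
ones.

Cherman, Cohen, and Lebed~\cite{CCL} compared the two limits using seven
combinations $M_1,\dots,M_7$ of octet and decuplet masses~\cite{JL}. A
combination of order $1/N^p$ in the F limit is assigned order $1/N^{2p}$ in
the AS limit. Both assignments fit experiment, and both limits were judged
viable. Lattice masses later led to the same verdict~\cite{CCL2}, while fits
to magnetic moments favor the F limit~\cite{LT}. These comparisons all test
whether coefficients have natural size at $N=3$.

The operator analysis behind them assumes a particular ground state. For AS
quarks it is Bolognesi's baryon $B_\psi$~\cite{Bolognesi}, in which
\be
D=\tfrac12N(N-1)
\ee
quarks are fully antisymmetric in color and, in the lowest multiplet, fully
symmetric in spin and flavor. The diagrammatic counting rules~\cite{CC,CSL}
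and the quark-model calculations~\cite{BS,BMS} start from the same state.
Other color singlets are known to exist~\cite{Bolognesi,BMS}, notably at
$N=4$, where the representation is real and diquarks are
colorless~\cite{DeGrand}. At large $N$, singlets without full color
antisymmetry have been expected to pay a Fermi energy~\cite{Bolognesi}.

We show that exponentially many singlets with $D$ quarks pay no such energy,
and that gluon exchange binds them more strongly than $B_\psi$. For heavy
quarks, the regime in which large $N$ baryons were first
analyzed~\cite{Witten}, the difference grows at least as $N^2$. It occurs in
all eight channels entering the $M_i$, at the same spin, parity, and flavor.
The color-magnetic interaction of light quarks produces a gap of order $N^2$
as well. Nothing of the kind can happen with F quarks. The baryon spectrum
therefore distinguishes the two limits at leading order, with no appeal to
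naturalness.

Section~\ref{sec:singlets} constructs the additional singlets.
Section~\ref{sec:relations} identifies what the mass relations for $B_\psi$
test. Section~\ref{sec:heavy} contains the main result, for heavy quarks, and
Sec.~\ref{sec:light} treats the color-magnetic interaction.
Section~\ref{sec:summary} gives the conclusions and their scope. Two estimates
are proved in the appendices.

\section{Color singlets of AS quarks}
\label{sec:singlets}

Let $R=\Lambda^2\mathbb C^N$ be the AS representation. Its dimension is $D$
and its Casimir is $C_R=2(D-1)/N$. By the Fierz identity, the color generators
of two quarks obey
\be
T_i\cdot T_j=X_{ij}-\frac2N ,
\label{X}
\ee
where $X_{ij}$ is half the sum of the four transpositions that exchange an
index of quark $i$ with an index of quark $j$. A color-antisymmetric pair has
Young diagram $[2,1,1]$, on which $X=0$. A color-symmetric pair has diagram
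$[2,2]$ or $[1^4]$, on which $X=1$ or $-2$, respectively. Hence
\be
X_{ij}^2\ge\Pi_{ij},
\label{X2}
\ee
where $\Pi_{ij}$ projects on color-symmetric pairs.

If $n$ quarks form the color representation with row lengths
$\mu_1\ge\dots\ge\mu_N$ and mean row length $\bar\mu$, then
\begin{align}
\sum_{i<j}X_{ij}&=\frac12C(\mu)-\frac{n(D-n)}N, \label{sumX}\\
C(\mu)&=\frac12\sum_a(\mu_a-\bar\mu)(\mu_a-\bar\mu+N+1-2a). \label{Cas}
\end{align}
In particular, on every singlet of $D$ quarks,
\be
\sum_{i<j}X_{ij}=0 .
\label{zero}
\ee
The color state $\Lambda^DR$ of $B_\psi$ is the only one on which each
$X_{ij}$ vanishes separately.

Quarks sharing one spatial orbital have color and spin-flavor state in
$\Lambda^D(R\otimes\mathbb C^6)$. We call the color singlets in this space
\emph{$s$-wave singlets}. To construct them we use Littlewood's decomposition
(\cite{Macdonald}, Ch.~I.5, Ex.~9). It says that $\Lambda^nR$ contains one
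irreducible representation for each sequence
\be
N-1\ge\ell_1>\dots>\ell_r\ge1,\qquad \sum_a\ell_a=n,
\label{Littlewood}
\ee
and nothing else. The diagram has Frobenius symbol
$(\ell_1-1,\dots,\ell_r-1\,|\,\ell_1,\dots,\ell_r)$, so for $a\le r$ its $a$th
row has length $\ell_a+a-1$.

Keep two of the six spin-flavor states, and regard them as a doublet of a
pseudospin $s$. Since $\Lambda^{D-n}R$ is conjugate to $\Lambda^nR$, the
number $q_n$ of singlets with $n$ quarks in the first state and $D-n$ in the
second equals the number of sequences (\ref{Littlewood}):
\be
\sum_nq_nz^n=\prod_{\ell=1}^{N-1}(1+z^\ell).
\label{gen}
\ee
(This polynomial is a familiar SU(2) character in
combinatorics~\cite{Stanley}.) There are $2^{N-1}$ such singlets, arranged in
$q\equiv q_{\lfloor D/2\rfloor}$ pseudospin multiplets. Each multiplet
generates one SU(6) multiplet of $s$-wave singlets, with diagram
$[D/2+s,D/2-s]$. The unique one with $s=D/2$ is $B_\psi$. For $N=3,4,5,6,7$
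one finds $q=1,2,2,3,5$, and $q\ge2^{N-1}/(D+1)>1$ for every $N\ge4$.

Most of these states are far from symmetric. By Eq.~(\ref{gen}), the values of
$s_3$ are the $2^{N-1}$ sums $\frac12\sum_\ell(\pm\ell)$. The mean of $s(s+1)$
is therefore $\frac34\sum_\ell\ell^2<N^3/4$. Call a multiplet \emph{balanced}
if $s(s+1)\le N^3/2$. At least half of the states belong to balanced
multiplets, each of which has $2s+1\le2N^{3/2}$. Thus
\be
\#\{\text{balanced multiplets}\}\ge2^{N-3}N^{-3/2}.
\label{count}
\ee
In an $s$-wave state, a pair is symmetric in color exactly when it is
antisymmetric in spin-flavor. The number of such pairs is fixed by the SU(6)
diagram. On a balanced multiplet it is
\be
\sum_{i<j}\Pi_{ij}=\frac{D(D+2)}8-\frac{s(s+1)}2=\frac{N^4}{32}+O(N^3).
\label{pairs}
\ee

We next locate the physical quantum numbers. The baryons are fermions when $D$
is odd, that is, for $N\equiv2,3\pmod4$. By a \emph{channel} we mean the spin
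$J$, isospin $I$, strange-quark number $N_s\le3$, and positive parity of the
nucleon, $\Lambda$, $\Sigma$, $\Xi$, $\Delta$, $\Sigma^*$, $\Xi^*$, or
$\Omega$, with $J_3$ and $I_3$ fixed. For odd $D\ge5$, every two-row multiplet
$[D-k,k]$ contains all eight channels.

To see this, consider its nonstrange part, which is the SU(4) representation
with the same diagram. The irreducible representations of SU(4) can be
realized as spaces of polynomials in such a way that multiplying polynomials
adds diagrams row by row (the Cartan product). The product of two nonzero
polynomials of highest spin and isospin weight is again such a polynomial, so
the labels $(I,J)$ add as well. Now $[1]$ and $[2,1]$ each contain
$(\frac12,\frac12)$, while $[2]$ and $[2,2]$ each contain $(0,0)$ and $(1,1)$.
The diagram $[D-k,k]$ is the sum of one copy of $[1]$ or $[2,1]$ and one or
more diagrams $[2]$ or $[2,2]$. It therefore contains $I=J=\frac12$ and
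$I=J=\frac32$. These nonstrange states generate the flavor representations
with Dynkin labels $(2J,\frac D2-J)$, which are the usual continuations of the
octet and decuplet and include all eight channels.

\section{What the mass relations test}
\label{sec:relations}

Consider quarks in a representation of dimension $d$ and Casimir $C$, with
Hamiltonian
\be
H=H_0+\frac1C\sum_{i<j}T_i\cdot T_j\,W_{ij}.
\label{Hgen}
\ee
Here $H_0$ and $W_{ij}$ are independent of color, but may depend in any way on
position, momentum, spin, and flavor. This form includes one-gluon exchange,
with its Breit--Fermi terms and arbitrary quark masses.

\result{1}{For Eq.~(\ref{Hgen}), the color-antisymmetric states of $D$ AS
quarks form an invariant subspace. On it, $H$ is unitarily equivalent to the
Hamiltonian of the F baryon with $D$ colors and the same $H_0$ and $W$.}

Indeed, in both theories $T_i\cdot T_j=-C/(d-1)$ on the antisymmetric color
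singlet, and $d=D$. Both Hamiltonians reduce to
$H_0-(D-1)^{-1}\sum_{i<j}W_{ij}$, acting on wave functions symmetric in the
remaining variables. This color factor was used in Refs.~\cite{BS,BMS} to
obtain the scaling of masses and hyperfine splittings.

It follows that the mass combinations of the $B_\psi$ multiplet satisfy
\be
M_i^{\rm AS}(N)=M_i^{\rm F}\big(\tfrac12N(N-1)\big)
\label{same}
\ee
for every $N$ and any amount of flavor breaking. If
$M_i^{\rm F}(N)\simeq c_i/N^{p}$, then $M_i^{\rm AS}(N)\simeq2^pc_i/N^{2p}$.
For these Hamiltonians the two countings compared in Ref.~\cite{CCL} are
expansions of a single function. Their joint success at $N=3$ does not tell us
where $B_\psi$ lies among the other AS singlets.

\section{Comparing the two limits for heavy quarks}
\label{sec:heavy}

When all quark masses are large compared with the QCD scale, the leading
Hamiltonian is
\be
H=\sum_i\frac{p_i^2}{2m_i}
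+\frac\lambda N\sum_{i<j}\frac{T_i\cdot T_j}{|x_i-x_j|},
\qquad\lambda=\alpha_sN.
\label{H}
\ee
We omit the rest masses, remove the center-of-mass motion, and take
$m_u=m_d=m\le m_s$. The number of states below an energy means the dimension
of the corresponding spectral subspace of color singlets.

With F quarks there is only one color singlet of $N$ quarks, and the potential
is an attractive scalar. For equal masses such a Coulomb problem has a unique,
strictly positive spatial ground state~\cite{RS}. It is invariant under
permutations, rotations, and parity. The F ground state is therefore the
symmetric spin-flavor multiplet for every $N$.

\result{2}{Let $m_s=m$ and $N\ge4$. The lowest energy of $D$ AS quarks in a
color singlet is strictly below the lowest $B_\psi$ energy $E_\psi$. If $D$ is
odd, each of the eight channels has at least $q-1$ states below $E_\psi$.}

To prove this, let $\Phi>0$ be the spatial ground state of $B_\psi$, supplied
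by Result~1. For any $s$-wave singlet $\chi$, the product $\chi\Phi$ obeys
Fermi statistics, and Eq.~(\ref{X}) gives
\be
(H-E_\psi)\chi\Phi=\frac\lambda N\,\Phi\sum_{i<j}
\frac{X_{ij}\chi}{|x_i-x_j|}.
\label{residual}
\ee
All pairs have the same mean value of $1/|x_i-x_j|$ in $\Phi$. By
Eq.~(\ref{zero}), the mean energy of $\chi\Phi$ is then exactly $E_\psi$. The
functions $1/|x_i-x_j|$ are linearly independent, so the right side of
Eq.~(\ref{residual}) vanishes only if every $X_{ij}\chi=0$, that is, only for
$B_\psi$.

Let $\chi\ne0$ be orthogonal to the symmetric multiplet. Then $\chi\Phi$ has
mean energy $E_\psi$ without being an eigenstate, so it has a nonzero spectral
component below $E_\psi$. Projection below $E_\psi$ is thus injective on the
space of such states. Section~\ref{sec:singlets} provides $q-1\ge1$ multiplets
of them, which proves Result~2.

The size of the effect is suggested by perturbation theory. Inside $B_\psi$,
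each of the $O(N^4)$ pairs scatters with amplitude $O(1/N^2)$. A
color-symmetric pair scatters with amplitude $O(1/N)$, and by
Eq.~(\ref{pairs}) a balanced multiplet has of order $N^4$ such pairs. Its
second-order energy should then be of order $N^2$. Higher orders are not
suppressed, however, so we establish this with a variational bound.

\result{3}{There is a constant $c>0$ with the following property. Fix
$m_s/m\ge1$, and let $N$ be sufficiently large, with $D$ odd. Then each of the
eight channels contains at least $2^{N-3}N^{-3/2}$ states with zero orbital
angular momentum and energy below
\be
E_\psi-c\,m\lambda^2N^2 ,
\label{main}
\ee
where $E_\psi$ is the lowest energy of a color-antisymmetric state with the
same strangeness.}

By scaling we may set $m=\lambda=1$. The proof has three steps.

\emph{Lower bound for $B_\psi$.} For normalized $\phi$, define
\be
\mathcal E[\phi]=\frac12\int|\nabla\phi|^2
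-\frac12\iint\frac{|\phi(x)|^2|\phi(y)|^2}{|x-y|}.
\ee
This functional has a positive radial minimizer $\phi_H$, with minimum
$e_H<0$~\cite{Lieb}. For $n$ bosons of unit mass with pair potential
$-1/[(n-1)r]$, the ground-state energy per particle tends to $e_H$
(\cite{LNR}, Theorem~1.1). The bosonic energy is also the minimum over all
permutation symmetries.

In $B_\psi$ the pair potential is $-\kappa/r$, where $\kappa=2/N^2$ and
$\kappa D\to1$. To accommodate up to three strange quarks, set aside a
fraction $\delta$ of each light quark's kinetic energy. The hydrogen bound
$\delta p^2/6-\kappa/r\ge-3\kappa^2/(2\delta)$ shows that all light--strange
pairs together contribute at least $-O(N^{-2}/\delta)$. The strange--strange
pairs are bounded in the same way, using the strange kinetic energy. By
scaling, what remains for the light quarks is bounded below by
$D[e_H/(1-\delta)+o(1)]$. Taking $N\to\infty$ and then $\delta\to0$ gives
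\be
E_\psi\ge De_H-o(N^2).
\label{lower}
\ee

\emph{Correlated trial states.} Fix a channel and choose one state in it from
each balanced multiplet. Let $\chi$ be any normalized linear combination of
these states. Take real, orthonormal, radial orbitals $\phi_0$ and $\phi_1$,
and let $\tau_i$ be the operator $|\phi_1\rangle\langle\phi_0|$ on quark $i$.
Define
\begin{gather}
Y=\sum_{i<j}X_{ij}\tau_i\tau_j,\qquad A=\frac{Y-Y^\dagger}N,\nonumber\\
F_\theta=e^{-\theta A}\,\chi\,\phi_0^{\otimes D}.
\label{trial}
\end{gather}
This is a color-dependent version of Bogoliubov's pair
rotation~\cite{Bogoliubov}. It is unitary, and it commutes with permutations,
color rotations, and SU(6). Hence $F_\theta$ is a normalized singlet with the
spin and flavor of $\chi$.

Increasing $m_s$ only lowers $H$, so for an upper bound we may put $m_s=1$.
Let $E(\theta)=\langle F_\theta|H|F_\theta\rangle$. Equation~(\ref{zero})
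gives
\be
E(0)=D\,\mathcal E[\phi_0]+O(N).
\ee
The matrix element of $H$ that moves quarks $i$ and $j$ from $\phi_0$ to
$\phi_1$ is $w\,T_i\cdot T_j/N$, where
\be
w=\iint\frac{(\phi_0\phi_1)(x)\,(\phi_0\phi_1)(y)}{|x-y|}.
\ee
The Coulomb kernel is positive definite, so $w>0$ unless $\phi_0\phi_1=0$.
States with different excited pairs are orthogonal, and $Y^\dagger F_0=0$.
Therefore
\begin{align}
E'(0)&=-\frac{2w}{N^2}\sum_{i<j}
\langle\chi|X_{ij}\big(X_{ij}-\tfrac2N\big)|\chi\rangle\nonumber\\
&\le-\frac w{16}N^2+O(N),
\label{slope}
\end{align}
by Eqs.~(\ref{zero}), (\ref{X2}), and (\ref{pairs}).

The second derivative $E''(\theta)$ is the expectation value of
$[A,[A,\tilde H]]$, where $\tilde H$ is $H$ projected on states built from the
two orbitals. Appendix~\ref{app:norm} proves the operator-norm bound
\be
\big\|[A,[A,\tilde H]]\big\|\le KN^2 .
\label{norm}
\ee
The constant $K>0$ depends only on an upper bound for the finitely many
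kinetic and Coulomb integrals of $\phi_0$ and $\phi_1$. Taylor's theorem at
$\theta=w/(16K)$ now gives, uniformly in $\chi$,
\be
E(\theta)\le D\,\mathcal E[\phi_0]-\frac{w^2}{512K}N^2+O(N).
\label{upper}
\ee

\emph{Choice of orbitals and center of mass.} Fix a smooth, normalized, real
radial function $\phi'\in H^1(\mathbb R^3)$ orthogonal to $\phi_H$. Smooth
radial functions supported in shells $0<r_-\le r\le r_+$ are dense among
radial $H^1$ functions. We can therefore approximate $(\phi_H,\phi')$ in $H^1$
by orthonormal pairs of this kind. Along the approximation
$\mathcal E[\phi_0]\to e_H$, $w$ has a positive limit, and $K$ can be held
fixed. Choose one such pair, independent of $N$, with
\be
\mathcal E[\phi_0]-e_H<\frac{w^2}{512K}.
\ee
Since $D<N^2/2$, Eqs.~(\ref{lower}) and (\ref{upper}) imply
\be
E(\theta)\le E_\psi-\frac{w^2}{1024K}N^2+o(N^2).
\ee

The states $F_\theta$ are tied to an origin. Appendix~\ref{app:cm} maps them
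linearly and injectively to translation-invariant states with $L^P=0^+$ and
the same color, spin, and flavor, at an energy cost of at most $O(N)$. By
Eq.~(\ref{count}) and the min-max principle, Result~3 holds with
$c=w^2/(2048K)$.

The total binding energy of $B_\psi$ is $|e_H|N^2/2+o(N^2)$. The Hartree
calculation based on $B_\psi$ therefore misses a nonvanishing fraction of the
true binding as $N\to\infty$, whereas for F quarks it becomes exact.

\section{Light quarks and the color-magnetic interaction}
\label{sec:light}

For light quarks sharing one orbital, as in the bag and constituent quark
models, the color-electric energy is the same for all $D$-quark singlets at
first order. They are split by~\cite{DGG,Jaffe}
\be
H_{\rm cm}=-\gamma\sum_{i<j}T_i\cdot T_j\;\sigma_i\cdot\sigma_j ,
\label{Hcm}
\ee
with $\gamma>0$ of order $1/N$. This operator also arises directly in the
massless gauge theory. With $\gamma=\alpha_s/2\pi$, it is the one-loop
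anomalous-dimension matrix of singlet operators made of left-handed quark
fields without derivatives (see Ref.~\cite{Peskin} for three quarks).

On the symmetric multiplet its eigenvalues are~\cite{BMS}
\be
E_J=\frac\gamma N\big[4J(J+1)-3D\big]\ge-\frac32\gamma(N-1).
\label{EJ}
\ee

\result{4}{For two or more flavors, the lowest eigenvalue $E_{\min}$ of
$H_{\rm cm}$ on $s$-wave singlets of $D$ AS quarks satisfies
\be
-\frac34\gamma N^3\le E_{\min}\le-\frac38\gamma N^3+O(\gamma N^{5/2}).
\label{cmbounds}
\ee
The upper bound already holds for nonstrange states.}

The entire symmetric multiplet thus lies above the ground state by an energy
of order $\gamma N^3\sim N^2$. By comparison, its $\Delta$--nucleon splitting
is $12\gamma/N\sim1/N^2$.

\emph{Lower bound.} With $Q_k=\sum_iT_i\sigma_i^k$,
\be
H_{\rm cm}=-\frac\gamma2\Big(\sum_{k=1}^3Q_k\cdot Q_k-3DC_R\Big).
\ee
On singlets, $Q_3\cdot Q_3$ is four times the color Casimir of the spin-up
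quarks. Their diagram fits inside that of the singlet, which has $N$ rows of
length $N-1$. For such a diagram Eq.~(\ref{Cas}) gives
\be
C(\mu)\le\tfrac18N(N-1)^2+\tfrac18N^2(N-1).
\ee
The same holds along the other two axes. Hence
$H_{\rm cm}\ge-\frac34\gamma(N-1)(N^2+2)\ge-\frac34\gamma N^3$.

\emph{Upper bound.} We construct singlets in which the $u$ quarks and the $d$
quarks are separately almost colorless.

Regard the colors as vertices and an AS quark as an edge. A graph then
specifies a Slater determinant for quarks in one spin-flavor state, and its
list of degrees is the color weight of that determinant. Suppose the vertices
can be ordered so that replacing one end of any edge by an earlier vertex
gives either a loop or another edge of the graph. Such graphs are called
threshold graphs. Every raising operator for this order annihilates the
determinant, so the degree list is an extremal weight of an irreducible
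component of $\Lambda^nR$.

We combine these components using the Parthasarathy--Ranga Rao--Varadarajan
theorem~\cite{PRV}. It states that if $w_1$ and $w_2$ are extremal weights of
two irreducible representations, then their tensor product contains the
irreducible representation with extremal weight $w_1+w_2$.

Let $t$ be the largest odd integer with $t^2\le N$, and put
$r=N-t^2=O(\sqrt N)$. Divide the colors into groups $U_1,\dots,U_t$ and
$V_1,\dots,V_t$ of $(t-1)/2$ colors each, single colors $c_1,\dots,c_t$, and a
remainder $Z$ of size $r$. Write $U=\bigcup U_g$ and $V=\bigcup V_g$. Assign
edges to the four nonstrange spin-flavor states as follows:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
State & All pairs within & $c_h$ joined to all of\\
\hline
$u\!\uparrow$ & $U$ & $U_g$ with $g\le h$\\
$u\!\downarrow$ & $V$ & $V_g$ with $g\ge h$\\
$d\!\uparrow$ & $U$ & $U_g$ with $g\ge h$\\
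$d\!\downarrow$ & $V$ & $V_g$ with $g\le h$\\
\hline
\end{tabular}
\end{center}
In addition, give $u\!\uparrow$ every edge with an end in $Z$.

All four graphs are threshold graphs. For the first, a suitable order is
$Z,U_1,\dots,U_t,c_t,\dots,c_1,V$. For the others, move $Z$ to the end and
exchange $U$ with $V$ or reverse the subscripts as needed. A vertex in $U$ or
$V$ has total degree
\be
2\big[\tfrac12t(t-1)-1\big]+(t+1)+r=N-1 .
\ee
A vertex $c_h$ has total degree $(t+1)(t-1)+r=N-1$, and each vertex in $Z$
also has degree $N-1$. There are therefore $D$ edges in all.

Let $\mu^u$ and $\mu^d$ be the degree lists of the two flavors, arranged in
decreasing order. By the theorem just quoted, the $u$ and $d$ quarks can form
these color representations. The two are conjugate, because the unsorted lists
add to a constant. The space $\mathcal W$ of $s$-wave singlets with these
representations for the two flavors is thus nonzero.

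Except for at most $r$ rows, every row of $\mu^f$ has length
$N/2+O(\sqrt N)$, for $f=u,d$. The quark numbers and Casimirs are therefore
\be
n_f=\frac{N^2}4+O(N^{3/2}),\qquad C(\mu^f)=O(N^{5/2}).
\label{nf}
\ee
The total spin $S_f$ of each flavor is also small on $\mathcal W$. The diagram
of its spin-up quarks has the form (\ref{Littlewood}) and fits inside $\mu^f$,
so $\ell_a\le\mu^f_a-a+1$. This limits the number of spin-up quarks and gives
\be
S_f\le\sum_a\max(\mu^f_a-a+1,0)-\frac{n_f}2=O(N^{3/2}).
\label{Sf}
\ee

Now average $H_{\rm cm}$ over an orthonormal basis of $\mathcal W$. This space
is invariant under rotations of the $u$ spins alone. The $ud$ terms are
vectors under those rotations and average to zero. Within one flavor, a
color-symmetric pair must have spin zero, so
$X_{ij}\,\sigma_i\cdot\sigma_j=-3X_{ij}$. By Eq.~(\ref{sumX}), flavor $f$
contributes $\gamma$ times the average of
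\be
\frac32C(\mu^f)-\frac{3n_un_d}N+\frac{4S_f(S_f+1)-3n_f}N .
\label{flavor}
\ee
Equations~(\ref{nf}) and (\ref{Sf}) reduce this to
$-\frac3{16}N^3+O(N^{5/2})$. Adding the two flavors proves Result~4.

The effect is already large at moderate $N$. For $N=9$ the construction gives
$\mu^u=\mu^d=[5^2,4^5,3^2]$, with $n_f=18$, $C(\mu^f)=16$, and $S_f\le3$.
Equation~(\ref{flavor}) then yields $E_{\min}<-169\gamma$, while the symmetric
multiplet begins at $-12\gamma$.

One can also locate $B_\psi$ exactly within each nonstrange sector with $I=J$.
Let $P^S_{ij}$ and $P^I_{ij}$ exchange spins and isospins. By
Eq.~(\ref{zero}),
\be
H_{\rm cm}=E_J-2\gamma\sum_{i<j}X_{ij}P^S_{ij}.
\ee
Fermi statistics gives $X_{ij}P^I_{ij}=-X_{ij}P^S_{ij}$. Interchanging the
spin and isospin labels of all quarks therefore preserves the sector and
reverses the sign of the last term. The spectrum is symmetric about $E_J$, and
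$B_\psi$ sits at its center. In this respect $B_\psi$ resembles the
group-invariant many-body scars of Ref.~\cite{scars}: its color state is
invariant under SU($D$), which for $N>3$ is not a symmetry of the interaction.

\section{Summary}
\label{sec:summary}

For two-body color exchange, the color-antisymmetric AS baryons have the same
mass relations as F baryons with $N(N-1)/2$ colors. They are not, however, the
lowest AS baryons. For heavy quarks this is so at every $N\ge4$, and at large
$N$ each octet and decuplet channel has exponentially many states lower by at
least $c\,m\lambda^2N^2$. For the color-magnetic interaction the gap lies
asymptotically between $\frac38\gamma N^3$ and $\frac34\gamma N^3$. In both
cases the ground-state assumption of the quark-operator analysis holds in the
F limit and fails in the AS limit.

These are statements about the Hamiltonians (\ref{H}) and (\ref{Hcm}). The
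first describes QCD when the heavy-quark limit is taken before $N\to\infty$.
The second describes light-quark models and one-loop scaling dimensions, and
our bound for it does not fix the spin or isospin of the lowest state. We have
not evaluated $c$ or the splittings among the true lowest states. In
particular, the light-quark AS theory may still have a contracted spin-flavor
symmetry through the pion consistency conditions~\cite{DJM}, provided its
lightest baryon has $g_A\sim N^2$, as a Skyrmion does. That property would
have to be established independently of the $B_\psi$ wave function.

\appendix

\section{Operator norms and index loops}
\label{app:norm}

Here we prove Eq.~(\ref{norm}) by turning 't~Hooft's index-loop counting into
a bound on operator norms. Two orbitals and six spin-flavor states give twelve
modes. Each mode has annihilation operators $\psi_{ab}=-\psi_{ba}$ with
\be
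\{\psi_{ab},\psi^\dagger_{cd}\}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc},
\label{CAR}
\ee
and different modes anticommute.

Regard the matrix $\Psi=(\psi_{ab})$ of one mode as an operator on
$\mathbb C^N$ tensored with Fock space. Then
\be
\Psi\Psi^\dagger=N-1-\sum_{a,c}e_{ac}\otimes E_{ca},
\ee
where $e_{ac}$ are matrix units and
$E_{ca}=\sum_b\psi^\dagger_{cb}\psi_{ab}$ are the U($N$) generators of that
mode. The last sum is the sum of the transpositions of the extra index with
all quark indices. Its eigenvalues are the column number minus the row number
of a box added to the quarks' Young diagram, so they are at least $1-N$. Hence
\be
\|\Psi\|=\|\Psi^\dagger\|\le\sqrt{2N}.
\label{Psi}
\ee

A \emph{word} is a product of $2p$ creation or annihilation operators, in any
order and of any modes, in which every color label occurs twice and is summed.
Treating labels as vertices and operators as edges divides the word into $l$
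closed loops. Assign to $N^e$ times the word the \emph{degree} $e+p+l$.

Replacing two operators by their anticommutator (\ref{CAR}) lowers $p$ by one.
If they lie on the same loop, that loop either remains one loop or splits in
two, an empty loop being a factor $N$. The degree then does not increase. If
they lie on different loops, the loops join and the degree falls by two. Two
conclusions follow.

First, a term of degree $d$ has norm at most a constant times $N^d$, with the
constant depending only on $p$. We prove this by induction on $p$. Reorder the
operators so that those of each loop are adjacent and in cyclic order. This
generates a bounded number of shorter terms of degree at most $d$, which the
induction covers. The reordered word is, up to sign, a product of $l$ color
traces of products of matrices $\Psi$ and $\Psi^\dagger$. A color trace
increases the norm by at most a factor $N$, so Eq.~(\ref{Psi}) bounds this
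word by $N^l(2N)^p$.

Second, the commutator of terms of degrees $d_1$ and $d_2$ is a sum of a
bounded number of terms of degree $d_1+d_2-2$. Indeed, by the Leibniz rule
each contribution contains exactly one anticommutator between the two words,
and this joins two different loops.

In second-quantized form, the operators we need are finite sums of the
following terms, with $N$-independent coefficients:
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Operator & $e$ & $p$ & $l$\\
\hline
Kinetic energy & $0$ & $1$ & $1$\\
$A$, and the $X$ part of the potential & $-1$ & $2$ & $1$\\
The $-2/N$ part of the potential & $-2$ & $2$ & $2$\\
\hline
\end{tabular}
\end{center}
The color structures are $\psi^\dagger_{ab}\psi_{ab}$,
$\psi^\dagger_{ac}\psi^\dagger_{bd}\psi_{ad}\psi_{bc}$, and
$\psi^\dagger_{ab}\psi^\dagger_{cd}\psi_{cd}\psi_{ab}$, respectively. Every
entry has degree two. So does every term of $[A,\tilde H]$ and of
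$[A,[A,\tilde H]]$. Their coefficients are linear in the kinetic and Coulomb
integrals, which proves Eq.~(\ref{norm}).

\section{Removing the center of mass}
\label{app:cm}

Let $F=F_\theta$. It depends on the positions only through the radii
$r_i=|x_i|$, and it vanishes unless all of them lie in $[r_-,r_+]$. Set
\be
\rho=\frac1D\sum_ir_i^2,\qquad G=\rho^{3/4}F,\qquad\bar x=\frac1D\sum_ix_i,
\ee
and define $f=G(x_1-\bar x,\dots,x_D-\bar x)$. This function obeys Fermi
statistics and has the color, spin, and flavor of $F$. It is invariant under
translations, spatial rotations, and parity. Its internal norm and energy may
be computed with the measure $\delta^3(\sum_ix_i)\prod_id^3x_i$.

At fixed radii and with independent uniform directions, $\sum_ix_i$ has
density
\begin{align}
\mathcal P(y)&=\int\frac{d^3k}{(2\pi)^3}\cos(k\cdot y)
\prod_i\frac{\sin kr_i}{kr_i}\nonumber\\
&=\Big(\frac{2\pi D\rho}3\Big)^{-3/2}\big[1+O(1/D)\big].
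\label{CLT}
\end{align}
To obtain the second line, note that for small $k$ the product equals
$\exp[-D\rho k^2/6+O(Dk^4)]$. Outside a fixed neighborhood of $k=0$, each
factor is bounded in modulus by a constant less than one and by $1/(kr_-)$, so
that region is exponentially small. The estimate is uniform in the radii and
for $|y|\le2r_+$. It remains true if two of the vectors are omitted.

Consider an integrand that depends on the radii and on at most two directions,
those of $x_i$ and $x_j$. Averaging the delta function over the other
directions gives the density with two vectors omitted, evaluated at
$y=-x_i-x_j$. By Eq.~(\ref{CLT}), we may therefore replace
$\rho^{3/2}\delta^3(\sum x)$ by a fixed constant times $1+O(1/D)$. We absorb
that constant in the normalization of $f$.

The squared norm of $f$ is then $[1+O(1/D)]\|F\|^2$, so the map $F\mapsto f$
is injective for large $D$.

For the kinetic energy, projection on the plane $\sum x_i=0$ gives
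$\sum_i|\nabla_if|^2\le\sum_i|\nabla_iG|^2$, and the right side depends only
on the radii. Also
\be
\sum_i|\nabla_i\ln\rho^{3/4}|^2=\frac9{4D\rho},
\ee
while the kinetic energy of $F$ is $O(D)$. By the Cauchy--Schwarz inequality,
the kinetic energy increases by at most $O(1)$.

For the potential, $\|T_i\cdot T_j\|\le3$, and the angular mean of
$1/|x_i-x_j|$ is at most $1/r_-$. Each pair term therefore changes by
$O(1/(ND))$. Summing over pairs gives $O(D/N)=O(N)$, and normalizing $f$ adds
$O(1)$. All these estimates are uniform in $\chi$, as required in
Sec.~\ref{sec:heavy}.

\begin{thebibliography}{99}

\bibitem{tHooft} G.~'t~Hooft, Nucl. Phys. B {\bf 72}, 461 (1974).

\bibitem{Witten} E.~Witten, Nucl. Phys. B {\bf 160}, 57 (1979).

\bibitem{CR} E.~Corrigan and P.~Ramond, Phys. Lett. B {\bf 87}, 73 (1979).

\bibitem{ASV} A.~Armoni, M.~Shifman, and G.~Veneziano, Nucl. Phys. B
{\bf 667}, 170 (2003).

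\bibitem{CCL} A.~Cherman, T.~D.~Cohen, and R.~F.~Lebed, ``All you need is N:
Baryon spectroscopy in two large N limits,'' arXiv:0906.2400.

\bibitem{JL} E.~Jenkins and R.~F.~Lebed, Phys. Rev. D {\bf 52}, 282 (1995).

\bibitem{CCL2} A.~Cherman, T.~D.~Cohen, and R.~F.~Lebed, arXiv:1205.1009.

\bibitem{LT} R.~F.~Lebed and R.~H.~TerBeek, arXiv:1011.3237.

\bibitem{Bolognesi} S.~Bolognesi, arXiv:hep-th/0605065.

\bibitem{CC} A.~Cherman and T.~D.~Cohen, JHEP {\bf 12} (2006) 035.

\bibitem{CSL} T.~D.~Cohen, D.~L.~Shafer, and R.~F.~Lebed, arXiv:0912.1566.

\bibitem{BS} F.~Buisseret and C.~Semay, arXiv:1006.4729.

\bibitem{BMS} F.~Buisseret, N.~Matagne, and C.~Semay, arXiv:1112.2047.

\bibitem{DeGrand} T.~DeGrand, Y.~Liu, E.~T.~Neil, Y.~Shamir, and B.~Svetitsky,
Phys. Rev. D {\bf 91}, 114502 (2015).

\bibitem{Macdonald} I.~G.~Macdonald, {\it Symmetric Functions and Hall
Polynomials}, 2nd ed. (Oxford University Press, 1995).

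\bibitem{Stanley} R.~P.~Stanley, SIAM J. Algebraic Discrete Methods {\bf 1},
168 (1980).

\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical
Physics}, Vol.~IV (Academic Press, 1978), Ch.~XIII.

\bibitem{Lieb} E.~H.~Lieb, Stud. Appl. Math. {\bf 57}, 93 (1977).

\bibitem{LNR} M.~Lewin, P.~T.~Nam, and N.~Rougerie, Adv. Math. {\bf 254}, 570
(2014), arXiv:1303.0981.

\bibitem{Bogoliubov} N.~N.~Bogoliubov, J. Phys. (USSR) {\bf 11}, 23 (1947).

\bibitem{DGG} A.~De~R\'ujula, H.~Georgi, and S.~L.~Glashow, Phys. Rev. D
{\bf 12}, 147 (1975).

\bibitem{Jaffe} R.~L.~Jaffe, Phys. Rev. Lett. {\bf 38}, 195 (1977).

\bibitem{Peskin} M.~E.~Peskin, Phys. Lett. B {\bf 88}, 128 (1979).

\bibitem{PRV} S.~Kumar, Invent. Math. {\bf 93}, 117 (1988); O.~Mathieu,
Compositio Math. {\bf 69}, 37 (1989).

\bibitem{scars} K.~Pakrouski, P.~N.~Pallegar, F.~K.~Popov, and I.~R.~Klebanov,
Phys. Rev. Lett. {\bf 125}, 230602 (2020).

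\bibitem{DJM} R.~Dashen, E.~Jenkins, and A.~V.~Manohar, Phys. Rev. D {\bf 49},
4713 (1994).

\end{thebibliography}

\end{document}
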